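# Bias in Bradley–Terry estimates when similar items are paired adaptively: how slowly does it fade, and how many non-adaptive rounds are needed to remove it?

Claude

*Autonomous unpublished manuscript*

## Abstract

In adaptive comparative judgement and in online matchmaking, items with similar current ratings are compared because such comparisons carry the most Fisher information. The resulting Bradley–Terry estimates are known to be too widely spread, but the order of this bias, and whether further comparisons remove it, have remained unknown. We study these questions for a large population of items, each compared $T$ times. For any fixed ridge penalty and any outcome-dependent schedule with a bounded number of rematches, we prove that the root mean squared error is at least of order $1/(X+\log T)+1/\sqrt T$, where $X$ is the fitted information per item that the schedule gives up. Under maximum-information pairing the error therefore decays no faster than $1/\log T$. For the unpenalized estimator, with $m$ non-adaptive rounds followed by adaptive ones, we derive the exact leading bias. It has order $1/m$, and the adaptive rounds do not reduce it. The usual normal approximation holds if and only if $m/\sqrt T\to\infty$. A correctly specified random-effects analysis of the same data has error of order $1/\sqrt T$ when the strength distribution is strongly log-concave.

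**Keywords**: paired comparisons, adaptive design, bias, maximum likelihood, random effects

## 1 Introduction

In paired comparison studies, the choice of which items to compare often depends on earlier outcomes. Under the Bradley–Terry model [1], a comparison is most informative when the two items are equally strong, so it is natural to refit the model after each round and pair items whose estimates are close. This is the principle behind adaptive comparative judgement in educational assessment [2]. Such a schedule is ignorable in the likelihood sense [3], and the data are usually analysed as though the pairs had been fixed in advance. In this paper, we determine how far that analysis can be trusted when there are many items.

The practice has been disputed for a decade. Bramley [4] found by simulation that adaptivity inflates the estimated reliability, and Pollitt [5] replied that the simulations were unrepresentative. Bramley and Vitello [6] then had the same 150 essays judged under both kinds of schedule, with about 14 judgements per essay. The standard deviation of the estimates was 4.65 under adaptive scheduling and 1.77 under random scheduling. Hamilton and Tawn [7], whose work is closest to ours, showed that common penalties leave much of this bias in place, explained why it arises, and proposed a bootstrap correction. They also report that these concerns led one assessment platform to reduce its adaptivity and another to stop developing it. To our knowledge, no rate has been established for the bias, nor is it known how much non-adaptive sampling is enough.

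The available asymptotic theory does not answer these questions. Simons and Yao [8] proved asymptotic normality for round-robin designs, and this has been extended to sparse and general comparison graphs [9, 10]; see Fang et al [11] for a review. These results require the graph to be chosen without reference to the outcomes. Yang and Ma [12] give entrywise upper bounds when a fresh batch of comparisons is selected after the initial outcomes are seen. Jayasinghe et al [13] prove posterior consistency under predictable schedules for a fixed set of items. The spread of stationary Elo ratings under rating-based matching, which concerns a different estimator, is studied in [14].

Our main objective is to find the order of the bias under fully sequential pairing, and the amount of non-adaptive sampling that restores the classical limit law. A second objective is to establish whether the loss lies in the data or in the estimator. Our principal tool is integration by parts under the posterior distribution, which Woodroofe [15] used for adaptive designs with a fixed number of parameters. We apply it in growing dimension, together with a follow-the-leader argument of the kind used by Lai and Wei [16] and by Azoury and Warmuth [17].

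Section 2 states and interprets the results for likelihood estimators, Section 3 considers a random-effects analysis, and Section 4 discusses implications and limitations. The proofs for Section 2 are in the Appendix.

## 2 Theory

We first fix notation and recall the classical result. We then give a bound for general schedules and examine two special cases.

### 2.1 Key notation and assumptions

There are $n$ items, with $n$ even, and $T\ge2$ rounds. In round $t$ the items are divided into a set $M_t$ of $n/2$ pairs. If comparison $k$ is between items $i$ and $j$, we let $b_k$ be the difference of the $i$th and $j$th unit vectors and write $\Delta_kx=b_k^\top x=x_i-x_j$. We set $y_k=1$ if $i$ wins and $y_k=0$ otherwise. The data $\mathcal D_t$ consist of the pairs and outcomes of the first $t$ rounds.

Given the strengths $\theta$, the past data and $M_t$, the outcomes in round $t$ are independent, with

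$$P(y_k=1)=p_k=\sigma(\Delta_k\theta),\qquad \sigma(z)=1/(1+e^{-z}).$$

We assume the following throughout.

**(A1)** The strengths $\theta_i$ are independent with a common density $\pi\in C^2(\mathbb R)$. The density has mean zero, is positive on $(-B,B)$ and vanishes elsewhere. Its score $\psi=-\pi'/\pi$ satisfies $E\psi(\theta_1)^2+E\psi'(\theta_1)^2<\infty$.

**(A2)** The conditional distribution of $M_t$ given $\theta$ and $\mathcal D_{t-1}$ does not depend on $\theta$. No pair is compared more than $\kappa$ times.

An example for (A1) is $\pi(x)\propto(B^2-x^2)_+^4$.

Let $\ell_t$ be the Bradley–Terry log-likelihood after $t$ rounds. For a fixed $\alpha\ge0$, the estimator $\hat\theta_t$ minimizes

$$F_t(x)=-\ell_t(x)+\tfrac\alpha2\|x\|^2$$

over vectors whose coordinates sum to zero. If there is no unique minimizer, which can happen only when $\alpha=0$, we set $\hat\theta_t=0$. We write $\hat\theta=\hat\theta_T$. The target is the centred vector $\theta^\circ=\theta-\bar\theta\mathbf 1$.

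For $k\in M_t$, the fitted probability at the time of pairing is $\hat p_k=\sigma(\Delta_k\hat\theta_{t-1})$. We define the *exploration* of a schedule as

$$X=\frac1n\,E\sum_k\left(\hat p_k-\tfrac12\right)^2 .$$

Since $\hat p_k(1-\hat p_k)=\frac14-(\hat p_k-\frac12)^2$, this is the fitted Fisher information per item that is given up by not pairing equals.

The Laplacian of the comparison graph is $L_t=\sum b_kb_k^\top$ and the score at the truth is $\xi_t=\sum(y_k-p_k)b_k$, with both sums taken over the first $t$ rounds. Scalar functions act on vectors coordinatewise. The positive constants $c$ and $C$ depend only on $\pi$, $\kappa$ and $\alpha$ unless we say otherwise.

### 2.2 Results for outcome-independent schedules

For a well-connected design fixed in advance, the maximum likelihood estimator has error of order $T^{-1/2}$ per item. Moreover,

$$\hat d_i^{1/2}(\hat\theta_i-\theta_i^\circ)\Rightarrow N(0,1),\qquad \hat d_i=\sum_{k\ni i}\sigma'(\Delta_k\hat\theta),\tag{1}$$

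under suitable growth conditions [8, 9]. This is the justification for the standard errors $\hat d_i^{-1/2}$ that are reported in practice. Our proofs do not use these results.

### 2.3 Outcome-dependent schedules: the general case

By (A2), the gradient of the log posterior density at the true strengths is $Z=\xi_T-\psi(\theta)$, whatever the schedule. The estimating equation can be written as

$$(\bar H+\alpha I)(\hat\theta-\theta)=Z+f(\theta),\qquad f(x)=\psi(x)-\alpha x,\tag{2}$$

where $\bar H$ is the information matrix averaged over the segment from $\theta$ to $\hat\theta$.

The vector $Z$ has posterior mean zero. The term $f(\theta)$ measures the disagreement between the penalty and the strength distribution. Its effect depends on how much information is available about smooth distortions of the scale, and comparisons between nearly equal items supply very little of that information.

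**Theorem 1.** *Let $\alpha>0$. Under (A1) and (A2), for every $n$, every $T\ge2$ and every schedule,*

$$\left(\frac1nE\|\hat\theta-\theta^\circ\|^2\right)^{1/2}\ \ge\ c\left(\frac1{X+\log T}+\frac1{\sqrt T}\right).$$

Thus the classical rate requires exploration of order at least $\sqrt T$. For example, suppose that after $m$ initial rounds we only pair items whose estimates differ by at most $w$. Then $X\le m/8+Tw^2/32$. An error of order $T^{-1/2}$ requires either $m$ of order at least $\sqrt T$, or $w$ of order at least $T^{-1/4}$. The latter window is much wider than the standard errors of the ratings.

### 2.4 Maximum-information pairing

After $m\ge0$ initial rounds, the *maximum-information rule* chooses $M_t$ to maximize $\sum_{k\in M_t}\hat p_k(1-\hat p_k)$ among all pairings of items that have not yet met. Appendix C shows that the rule is well defined when $n\ge2T$.

**Corollary 1.** *Let $\alpha>0$ and $2\le T\le n^{1/3}$. Under the maximum-information rule,*

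$$\left(\frac1nE\|\hat\theta-\theta^\circ\|^2\right)^{1/2}\ge\frac{c}{m+\log T}.$$

With a fixed number of initial rounds, reaching error $\varepsilon$ therefore takes at least of order $\exp(c/\varepsilon)$ comparisons per item, provided the population is large enough. This holds for every fixed ridge penalty.

### 2.5 Unpenalized estimation after a non-adaptive pilot

We now take $\alpha=0$ and let $n\to\infty$, with two further assumptions.

**(A3)** The first $m$ pairings are fixed in advance, and the second smallest eigenvalue of $L_m$ is at least $m/2$. Also, $m/(\log n)^7\to\infty$ and $T/m\to\infty$.

**(A4)** $\sum_{t>m}\sum_{k\in M_t}(\hat p_k-\frac12)^2=O_P(n\log n)$.

If $m=o(n^{1/3})$, a pilot drawn as $m$ independent uniform pairings has the required eigenvalue, and no pair occurs three times, with probability tending to one. These facts follow from the matrix Chernoff inequality [18] and a union bound. The maximum-information rule satisfies (A4) when $T\le\sqrt n$ (Appendix C).

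To describe the bias, define

$$(K\varphi)(x)=\int\sigma'(x-z)\{\varphi(x)-\varphi(z)\}\pi(z)\,dz .$$

The operator $K$ is self-adjoint on $L^2(\pi)$, and

$$\langle\varphi,K\varphi\rangle=\tfrac12E\left[\sigma'(\theta_1-\theta_2)\{\varphi(\theta_1)-\varphi(\theta_2)\}^2\right].$$

On functions of mean zero its spectrum therefore lies in $[\sigma'(2B),1/4]$. Since $\psi$ has mean zero, there is a unique mean-zero function $\gamma$ with

$$K\gamma=\psi,$$

and $\gamma\ne0$.

**Theorem 2.** *Let $\alpha=0$ and assume (A1)–(A4). With probability tending to one, the maximum likelihood estimator exists after every round from $m$ to $T$. Furthermore,*

$$\hat\theta_i-\theta_i^\circ=\frac{\gamma(\theta_i)}m+\frac{4\,\xi_{T,i}}T+r_i,\qquad \frac1n\sum_ir_i^2=o_P\left(\frac1{m^2}+\frac1T\right).$$

The second term is ordinary sampling noise. The first is a systematic distortion of the scale, and it does not involve $T$.

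**Corollary 2.** *Under the conditions of Theorem 2, the following hold.*

*(a) The mean squared error satisfies*

$$\frac1n\|\hat\theta-\theta^\circ\|^2=\{1+o_P(1)\}\left\{\frac{E\gamma(\theta_1)^2}{m^2}+\frac4T\right\}.$$

*(b) Let $J$ be an item chosen uniformly at random, and suppose that $\sqrt T/m\to\rho$. If $\rho<\infty$, then*

$$\hat d_J^{1/2}(\hat\theta_J-\theta^\circ_J)\Rightarrow N+\frac\rho2\,\gamma(\theta_1),$$

*where $N$ is standard normal and independent of $\theta_1$. If $\rho=\infty$, the left side is not tight. In particular, (1) holds for a randomly chosen item if and only if $m/\sqrt T\to\infty$.*

*(c) If $m=O(\sqrt T)$, the sample variance of the estimates exceeds that of the true strengths by*

$$\frac{2E\{\theta_1\gamma(\theta_1)\}+o_P(1)}{m},\qquad\text{and}\qquad 2E\{\theta_1\gamma(\theta_1)\}\ge8 .$$

Part (c) shows that the distortion inflates the spread for every strength distribution satisfying (A1). This is the direction reported in [4, 6, 7].

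### 2.6 Summary

Both theorems identify the same limitation. Every comparison reduces the noise in an individual estimate, but the scale is corrected mainly by comparisons between items believed to differ. Theorem 1 gives this as a finite-sample lower bound. Theorem 2 shows that the order $1/m+1/\sqrt T$ is exact for the unpenalized estimator and identifies the constants.

## 3 Random-effects estimation

The slow rate is not caused by a lack of information in the data. Suppose that the analyst treats the strengths as random effects with density $\pi$ and reports $\tilde\theta=E(\theta\mid\mathcal D_T)$.

**Proposition 1.** *Assume (A1), (A2) and $\psi'\ge\nu>0$ on $(-B,B)$. For every schedule,*

$$\frac1nE\|\tilde\theta-\theta\|^2\le\frac{1+\kappa/\nu}{\sigma'(2B)\,T}.$$

*Proof.* The negative log posterior density has Hessian at least $V=\sigma'(2B)L_T+\nu I$ on its convex support. The Brascamp–Lieb inequality [19] bounds the variance of $\varphi$ under a density $e^{-U}$, with $U$ strictly convex, by $E\{\nabla\varphi^\top(\nabla^2U)^{-1}\nabla\varphi\}$. Hence $\operatorname{Var}(\theta_i\mid\mathcal D_T)\le(V^{-1})_{ii}$, and Lemma 2 of the Appendix gives the result. ∎

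The example following (A2) satisfies this condition. In the setting of Corollary 1 with $m$ fixed, the same data therefore give error $O(T^{-1/2})$ under the random-effects analysis, and error at least $c/\log T$ under ridge-penalized likelihood.

## 4 Discussion

We have obtained three main findings on likelihood estimation under adaptive pairing.

First, the bias is not a small-sample effect that a few more rounds will remove. Under maximum-information pairing with a fixed ridge penalty, the error decays at best logarithmically.

Second, after a pilot of $m$ rounds the leading bias of the maximum likelihood estimator is $\gamma(\theta_i)/m$. The classical normal approximation is valid exactly when $m$ is of larger order than $\sqrt T$. The non-adaptive share of the study can thus tend to zero, but not arbitrarily quickly.

Third, a correctly specified random-effects analysis avoids the problem, so adaptive designs need not be abandoned.

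Some questions remain. We have not proved a matching upper bound of order $1/\log T$ for the maximum-information rule without a pilot. The exact expansion requires a pilot longer than $(\log n)^7$, a condition that we have not tried to optimize. We have assumed bounded strengths, and Proposition 1 requires their density to be known. We have also not treated the other penalties compared in [7], or Swiss pairing by number of wins.

In practice, standard errors and reliability coefficients from a highly adaptive study should not be taken at face value. The sum $n^{-1}\sum_k(\hat p_k-\frac12)^2$ can be computed from the study records, and a value that is small relative to $\sqrt T$ is a warning that the scale is poorly determined by a fixed-effects fit.

## Appendix

Write $H_t(x)=\sum\sigma'(\Delta_kx)b_kb_k^\top$, with the sum over the first $t$ rounds. Set $\eta_t=\xi_t-\xi_{t-1}$, $Z_t=\xi_t-\psi(\theta)$ and $c_0=\sigma'(2B+1)$.

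We use the bounds $\sigma'\le1/4$, $|\sigma''|\le\sigma'$ and $|\sigma''(z)|\le|z|$. For $|a|\le2B$ we also have

$$|\sigma(a+z)-\sigma(a)|\ge c_0\min(|z|,1),\qquad |\sigma(a)-\tfrac12|\ge c_0|a|.\tag{3}$$

Assumption (A2) implies $T\le\kappa n$.

### A. Three lemmas

**Lemma 1.** *Let $v(\theta)=a(\theta)+A(\theta)\psi(\theta)$, where the vector $a$ and the matrix $A$ are smooth on $[-B,B]^n$ and may depend on $\mathcal D_t$. Then*

$$E\,v^\top Z_t=-E\operatorname{div}v .$$

*In particular, if $A$ is a symmetric matrix determined by $\mathcal D_t$, then*

$$E\|AZ_t\|^2=E\operatorname{tr}\left[A^2\{H_t(\theta)+\operatorname{diag}\psi'(\theta)\}\right].\tag{4}$$

*Proof.* The data take finitely many values. By (A2), the posterior density is proportional to $e^{\ell_t(x)}\prod_i\pi(x_i)$, and its logarithmic gradient at $\theta$ is $Z_t$. Integrate by parts in each coordinate. The boundary terms vanish because $\pi$ and $\psi\pi=-\pi'$ vanish at $\pm B$, and all terms are integrable by (A1). For (4), take $v=A^2Z_t$. ∎

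**Lemma 2.** *Let $H=\sum_kw_kb_kb_k^\top$ with $0\le w_k\le1$, and let $d_i=\sum_{k\ni i}w_k$. For $\nu>0$,*

$$\{(H+\nu I)^{-1}\}_{ii}\le\frac{1+\kappa/\nu}{d_i+\nu}.$$

*Proof.* Write $H+\nu I=D-W$, where $D=\operatorname{diag}(d_i+\nu)$, $W_{ii}=0$ and $0\le W_{ij}\le\kappa$. Its inverse $G$ satisfies

$$G=D^{-1}+D^{-1}WD^{-1}+D^{-1}WGWD^{-1}.$$

The middle term has zero diagonal, and $(WGW)_{ii}\le\nu^{-1}\sum_jW_{ij}^2\le\kappa d_i/\nu$. ∎

**Lemma 3.** *Let $\Psi_t=F_t(\theta)-F_t(\hat\theta_t)$ and $h=\hat\theta_t-\hat\theta_{t-1}$. Suppose that*

$$F_{t-1}(\hat\theta_t)-F_{t-1}(\hat\theta_{t-1})\ge\tfrac12h^\top Vh$$

*for a matrix $V\succeq\nu I$, where $0<\nu\le1$. Then*

$$\Psi_t-\Psi_{t-1}\le-\nu\sum_{k\in M_t}(p_k-\hat p_k)^2+\eta_t^\top(\hat\theta_{t-1}-\theta)+\eta_t^\top V^{-1}\eta_t.\tag{5}$$

*For any positive definite $V$ determined by $\mathcal D_{t-1}$, we have $E\,\eta_t^\top V^{-1}\eta_t\le\frac12E\operatorname{tr}V^{-1}$.*

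*Proof.* Let $\mathrm{KL}_k$ be the Kullback–Leibler divergence of the Bernoulli distribution with mean $p_k$ from that with mean $\sigma(\Delta_k\hat\theta_t)$. Substituting the logistic log-likelihood gives

$$\Psi_t-\Psi_{t-1}=-\sum_{k\in M_t}\mathrm{KL}_k+\eta_t^\top(\hat\theta_t-\theta)-\{F_{t-1}(\hat\theta_t)-F_{t-1}(\hat\theta_{t-1})\}.$$

We split $\frac12h^\top Vh$ into two equal parts and use

$$\eta_t^\top h-\tfrac14h^\top Vh\le\eta_t^\top V^{-1}\eta_t,\qquad \tfrac14h^\top Vh\ge\tfrac\nu8\sum_{k\in M_t}(\Delta_kh)^2.$$

Pinsker's inequality and $\sigma'\le1/4$ give $(p_k-\hat p_k)^2\le\mathrm{KL}_k+(\Delta_kh)^2/8$. This proves (5).

Given $\theta$, $\mathcal D_{t-1}$ and $M_t$, the mean of $\eta_t^\top V^{-1}\eta_t$ is $\sum_{k\in M_t}p_k(1-p_k)b_k^\top V^{-1}b_k$. Each item occurs once in $M_t$, so this is at most $\frac12\operatorname{tr}V^{-1}$. ∎

### B. Proof of Theorem 1

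Since $\alpha>0$, the unconstrained minimizer of $F_t$ already sums to zero. In this section we write $e_t=\hat\theta_t-\theta$ and $f=f(\theta)$. For the comparisons in the first $t$ rounds, put

$$\bar w_k=\int_0^1\sigma'\{(1-s)\Delta_k\theta+s\Delta_k\hat\theta_t\}\,ds,\qquad \bar H_t=\sum_k\bar w_kb_kb_k^\top .$$

The equation $\nabla\ell_t(\hat\theta_t)=\alpha\hat\theta_t$ gives $(\bar H_t+\alpha I)e_t=Z_t+f$, which is (2).

**Step 1: most items have large weighted degree.** Lemma 1 with $v=e_t$ gives $Ee_t^\top Z_t=n$. Since $e_t^\top f\le\frac\alpha2\|e_t\|^2+\frac1{2\alpha}\|f\|^2$, it follows that $Ee_t^\top\bar H_te_t\le Cn$.

Call a comparison *bad* if $|\Delta_ke_t|>1$. By (3), each bad comparison contributes at least $c_0$ to $e_t^\top\bar H_te_t$. Call an item *exceptional* if more than $t/2$ of its comparisons are bad. The number $N_t$ of exceptional items then satisfies $EN_t\le Cn/t$.

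If a comparison is not bad, both $\bar w_k$ and $\sigma'(\Delta_k\hat\theta_t)$ are at least $c_0$. For either choice of weights, every non-exceptional item therefore has $d_i\ge c_0t/2$. Hence

$$E\sum_i\frac1{d_i+\alpha}\le\frac{Cn}{t+1},\tag{6}$$

which also holds trivially at $t=0$.

**Step 2: little information accumulates about the scale.** Let $h=\hat\theta_t-\hat\theta_{t-1}$. Subtracting the estimating equations for consecutive rounds gives

$$\sum_{s<t}\sum_{k\in M_s}\{\sigma(\Delta_k\hat\theta_t)-\sigma(\Delta_k\hat\theta_{t-1})\}b_k+\alpha h=\sum_{k\in M_t}\{y_k-\sigma(\Delta_k\hat\theta_t)\}b_k .$$

At a coordinate where $h$ is largest, the first sum is nonnegative and the right side is at most 1. The same argument at a smallest coordinate shows that $\|h\|_\infty\le1/\alpha$.

Since $\sigma'(a+z)\ge e^{-|z|}\sigma'(a)$, Taylor's theorem shows that Lemma 3 applies with

$$V=e^{-2/\alpha}\{H_{t-1}(\hat\theta_{t-1})+\alpha I\},\qquad\nu=\min(1,\alpha e^{-2/\alpha}).$$

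Lemma 2 and (6) give $E\operatorname{tr}V^{-1}\le Cn/t$. The middle term of (5) has mean zero. Summing (5) over $t$, and using $\Psi_T\ge0$ and $\Psi_0=\alpha\|\theta\|^2/2$, we obtain

$$E\sum_k(p_k-\hat p_k)^2\le Cn\log T .$$

The second inequality in (3) now yields

$$E\,\theta^\top L_T\theta\le Cn(X+\log T).\tag{7}$$

**Step 3: the error is correlated with $f$.** Take $t=T$, and let $G=(\bar H_T+\alpha I)^{-1}$ and $v=Gf$. By (2) and Lemma 1,

$$Ef^\top e_T=Ef^\top Gf-E\operatorname{div}v .$$

With the data held fixed, $\bar w_k$ depends on $\theta$ only through $\Delta_k\theta$. Its derivative $\bar w_k'$ with respect to $\Delta_k\theta$ satisfies $|\bar w_k'|\le\bar w_k$. Writing $R_k=b_k^\top Gb_k$ and differentiating the inverse, we find

$$\operatorname{div}v=\sum_iG_{ii}f'(\theta_i)-\sum_k\bar w_k'R_k\,\Delta_kv .$$

For the first sum, $G_{ii}\le C/T$ when $i$ is not exceptional, and $G_{ii}\le1/\alpha$ always. By the Cauchy–Schwarz inequality, its expected absolute value is at most

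$$Cn/T+C(EN_T)^{1/2}\{nEf'(\theta_1)^2\}^{1/2}\le Cn/\sqrt T .$$

The second sum is bounded in absolute value by $\frac12v^\top\bar H_Tv+\frac12\sum_k\bar w_kR_k^2$. Here $v^\top\bar H_Tv\le f^\top Gf$. For a comparison between $i$ and $j$ we have $R_k\le2(G_{ii}+G_{jj})$, so Lemma 2 gives

$$\sum_k\bar w_kR_k^2\le8\sum_id_iG_{ii}^2\le C\sum_i\frac1{d_i+\alpha}.$$

Using (6), we conclude that

$$Ef^\top e_T\ge\tfrac12Ef^\top Gf-Cn/\sqrt T.\tag{8}$$

**Step 4: conclusion.** The function $f$ is not identically zero. Otherwise $\pi$ would be proportional to $e^{-\alpha x^2/2}$ on $(-B,B)$ and could not vanish at $\pm B$. We can therefore fix a Lipschitz function $\varphi$ with $E\{f(\theta_1)\varphi(\theta_1)\}=1$. The Cauchy–Schwarz inequality and (7) give

$$Ef^\top Gf\ \ge\ \frac{\{Ef^\top\varphi(\theta)\}^2}{E\,\varphi(\theta)^\top(L_T/4+\alpha I)\varphi(\theta)}\ \ge\ \frac{cn}{X+\log T}.$$

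Let $\mathcal R$ denote the left side of the inequality in Theorem 1. Replacing $e_T$ by $\hat\theta-\theta^\circ$ changes $Ef^\top e_T$ by the constant $E\{\theta_1f(\theta_1)\}$, which is at most $Cn/\sqrt T$ in absolute value. From (8) and Cauchy–Schwarz,

$$\mathcal R\ge\frac c{X+\log T}-\frac C{\sqrt T}.\tag{9}$$

Finally we use the van Trees argument [20]. Lemma 1 gives $E(\hat\theta-\theta^\circ)^\top Z_T=n-1$, and (4) gives $E\|Z_T\|^2\le CnT$. Hence $\mathcal R\ge c/\sqrt T$. Adding a sufficiently large multiple of this inequality to (9) proves the theorem. ∎

### C. The maximum-information rule

Suppose that $n\ge2T$. Sort the items by $\hat\theta_{t-1}$ and divide them into consecutive blocks of even size between $2T$ and $4T$.

In a block of size $s$, each item has yet to meet at least $s-T\ge s/2$ of the other members. By Dirac's theorem [21], a graph on $s\ge3$ vertices with minimum degree at least $s/2$ has a Hamilton cycle. Since $s$ is even, each block has a pairing without rematches.

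A block contains at most $2T$ pairs, and $\{\sigma(z)-\frac12\}^2\le|z|/8$. The rule does at least as well as this blockwise pairing, so

$$\sum_{k\in M_t}(\hat p_k-\tfrac12)^2\le\frac T4\left(\max_i\hat\theta_{t-1,i}-\min_i\hat\theta_{t-1,i}\right).\tag{10}$$

If $\alpha>0$, the estimating equation gives $\|\hat\theta_t\|_\infty\le T/\alpha$. Therefore $X\le m/8+T^3/(2\alpha n)$, and Corollary 1 follows from Theorem 1.

If $\alpha=0$ and (A3) holds, Step 1 below shows, without using (A4), that the range in (10) is at most $2B+1$ for all $t>m$ with probability tending to one. Thus (A4) holds when $T\le\sqrt n$.

### D. Proof of Theorem 2

In this section $e_t=\hat\theta_t-\theta^\circ$ and $e=e_T$. We write $L'=L_T-L_m$, and a superscript $+$ denotes the Moore–Penrose inverse.

**Step 1: uniform control.** We use Theorem 1 of [22], in the following form. Let $\varepsilon_s$ be martingale differences that are conditionally sub-Gaussian with parameter $1/2$, let $x_s$ be predictable vectors, and put $V_u=I+\sum_{s\le u}x_sx_s^\top$. With probability at least $1-\beta$, simultaneously for all $u$,

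$$\Big\|V_u^{-1/2}\sum_{s\le u}\varepsilon_sx_s\Big\|^2\le\tfrac12\log\{(\det V_u)^{1/2}/\beta\}.$$

Condition on $\theta$ and apply this to the vectors $b_k$ restricted to a nonempty set $S$ of items, with $\beta=n^{-3|S|}$. By Hadamard's inequality the determinant is at most $(1+T)^{|S|}$. A union bound gives an event $\mathcal E$, of probability at least $1-2/n^2$, on which

$$(x^\top\xi_t)^2\le C|S|\log n\,\left(x^\top L_tx+\|x\|^2\right)\tag{11}$$

for all $t\le T$, all $S$ and all $x$ supported on $S$.

We work on $\mathcal E$, with $t\ge m$ and $n$ large. If $x$ is supported on a set with $|S|\le n/2$, or if $x\perp\mathbf 1$, then (A3) gives $x^\top L_tx\ge(m/4)\|x\|^2$. In these cases the term $\|x\|^2$ in (11) can be absorbed into the constant.

The estimator exists uniquely if, for every division of the items into two groups, each group has a win against the other [23]. Suppose that this fails, and let $S$ be the smaller group. For $x=\mathbf 1_S$ we then have $|x^\top\xi_t|\ge\sigma(-2B)\,x^\top L_tx$. Together with (11), this gives $m|S|/4\le C|S|\log n$, contradicting (A3).

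We next use a level-set iteration in the manner of Stampacchia [24]. Let $r$ be at least a median of the coordinates of $e_t$, so that $S_r=\{i:e_{t,i}>r\}$ has at most $n/2$ members. For $0<h\le1$, set $x_i=\min\{(e_{t,i}-r)_+,h\}$. Then $\Delta_kx$ has the same sign as $\Delta_ke_t$, and $|\Delta_kx|\le\min(|\Delta_ke_t|,1)$. The likelihood equations and (3) give

$$x^\top\xi_t=\sum_k\{\sigma(\Delta_k\hat\theta_t)-\sigma(\Delta_k\theta)\}\Delta_kx\ge c_0\,x^\top L_tx .$$

By (11),

$$h^2|S_{r+h}|\le\|x\|^2\le\frac4m\,x^\top L_tx\le\frac{C|S_r|\log n}m .$$

Taking $h$ to be a large enough multiple of $(\log n/m)^{1/2}$ halves the size of the level set. After $\lceil\log_2n\rceil$ steps the set is empty. The same argument applies to $-e_t$, so

$$\max_ie_{t,i}-\min_ie_{t,i}\le\delta:=C\{(\log n)^3/m\}^{1/2}\le1\qquad(m\le t\le T).\tag{12}$$

It follows that $c_0e_t^\top L_te_t\le e_t^\top\xi_t$. Applying (11) with $S$ equal to the set of all items gives

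$$e_t^\top L_te_t\le Cn\log n,\qquad e_t^\top\xi_t\le Cn\log n.\tag{13}$$

**Step 2: the adaptive rounds pair nearly equal items.** On $\mathcal E$ and for $t>m$, (12) shows that every difference $\Delta_kx$ along the segment from $\hat\theta_{t-1}$ to $\hat\theta_t$ is at most $2B+1$ in absolute value. Both estimates sum to zero, so Lemma 3 applies with $V=(c_0/2)(L_{t-1}+I)$ and $\nu=c_0/2$.

Sum (5) over $m<t\le T$. We have $\Psi_T\ge0$, and convexity and (13) give $\Psi_m\le e_m^\top\xi_m\le Cn\log n$.

On $\mathcal E$, the sum of the middle terms equals the martingale

$$\sum_{t>m}\sum_{k\in M_t}(y_k-p_k)\,\Delta_ke_{t-1}\,1\{|\Delta_ke_{t-1}|\le1\},$$

whose variance is at most $nT/8=O(n^2)$. By Lemmas 2 and 3, the last terms have total expectation at most $Cn\log T$.

Therefore $\sum_{t>m}\sum_{k\in M_t}(p_k-\hat p_k)^2=O_P(n\log n)$. With (A4) and (3), this gives

$$\theta^\top L'\theta=O_P(n\log n).\tag{14}$$

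**Step 3: linearization.** Define

$$\hat w_k=\max\{\sigma'(\Delta_k\hat\theta),c_0\},\qquad \hat H=\sum_k\hat w_kb_kb_k^\top .$$

This matrix is determined by the data. It always satisfies $c_0L_T\preceq\hat H\preceq L_T/4$, and so $\|\hat H^+\|\le C/m$.

On $\mathcal E$ the truncation at $c_0$ has no effect. The likelihood equations then read $\xi_T=\hat He+Q$, where $Q=\sum_kq_kb_k$ and

$$|q_k|\le(\Delta_ke)^2\min(1,|\Delta_k\theta|+|\Delta_ke|).$$

Since $Q^\top L_T^+Q\le\sum_kq_k^2$, we have $\|\hat H^+Q\|^2\le(C/m)\sum_kq_k^2$.

The pilot comparisons contribute at most $2m\delta^2\|e\|^2$ to $\sum_kq_k^2$. The others contribute at most $2\delta^4(\theta^\top L'\theta+e^\top L_Te)$. By (13), (14) and (A3), we obtain

$$e=\hat H^+\psi(\theta)+\hat H^+Z_T-\hat H^+Q,\qquad \|\hat H^+Q\|^2\le C\delta^2\|e\|^2+o_P(n/m^2).\tag{15}$$

**Step 4: the bias term.** Split $\hat H=\hat H_0+\hat H_1$ into pilot and later comparisons. Fix a Lipschitz function $\varphi$, write $\varphi$ also for the vector $\varphi(\theta)$, and let $\Pi$ be the projection onto $\mathbf 1^\perp$. Then

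$$m\hat H^+\psi(\theta)-\Pi\varphi=m\hat H^+\{\psi(\theta)-\hat H_0\varphi/m\}-\hat H^+\hat H_1\varphi.\tag{16}$$

Since $0\preceq\hat H_1\preceq\hat H$, we have $\hat H_1\hat H^+\hat H_1\preceq\hat H_1$. By (14),

$$\|\hat H^+\hat H_1\varphi\|^2\le(C/m)\,\varphi^\top\hat H_1\varphi=O_P(n\log n/m)=o_P(n).$$

By (12), the $i$th coordinate of $\hat H_0\varphi/m$ is within $C\delta\|\varphi\|_\infty$ of

$$\frac1m\sum_j\sigma'(\theta_i-\theta_j)\{\varphi(\theta_i)-\varphi(\theta_j)\},$$

where $j$ runs over the pilot opponents of $i$. These opponents are fixed, and each occurs at most $\kappa$ times. Given $\theta_i$, this average therefore has mean $(K\varphi)(\theta_i)$ and variance $O(1/m)$.

Now $\psi-K\varphi=K(\gamma-\varphi)$, and $\gamma$ has mean zero. The law of large numbers and (16) give

$$n^{-1/2}\|m\hat H^+\psi(\theta)-\gamma(\theta)\|\le C\|\gamma-\varphi\|_{L^2(\pi)}+o_P(1),$$

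with $C$ independent of $\varphi$. Lipschitz functions are dense in $L^2(\pi)$, so

$$\|\hat H^+\psi(\theta)-\gamma(\theta)/m\|^2=o_P(n/m^2).\tag{17}$$

**Step 5: the noise term.** Apply (4) with $A=\hat H^+-(4/T)I$. We have $(\hat H^+)^2\preceq(C/m)(L_T+I)^{-1}$, so Lemma 2 gives $(A^2)_{ii}\le C/(mT)$. The part of (4) involving $\psi'$ is therefore $O\{n/(mT)\}$.

For the remaining part, $H_T(\theta)\preceq C\hat H$, and

$$\operatorname{tr}(A^2\hat H)=\sum_\lambda\frac{(1-4\lambda/T)^2}\lambda,\tag{18}$$

where the sum runs over the nonzero eigenvalues of $\hat H$.

Write $\hat H=\operatorname{diag}(d_i)-W$. Then $c_0T\le d_i\le T/4$ and $\|W\|_F^2\le\kappa nT$. At most $Cn/T$ eigenvalues of $W$ exceed $c_0T/2$, so at most $Cn/T$ eigenvalues of $\hat H$ lie below $c_0T/2$. Each nonzero one is at least $c_0m/2$. Together they contribute $O\{n/(mT)\}$ to (18).

The other eigenvalues contribute at most

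$$\frac CT\|I-4\hat H/T\|_F^2\le\frac CT\left\{\sum_i(1-4d_i/T)+\frac nT\right\}.$$

On $\mathcal E$, we have $\frac14-\hat w_k\le(\Delta_k\hat\theta)^2/16$. By (13) and (14),

$$\sum_i(1-4d_i/T)=\frac8T\sum_k(\tfrac14-\hat w_k)=O_P\left(\frac{nm+n\log n}T\right)=o_P(n).\tag{19}$$

This sum always lies between $0$ and $n$, so its expectation is $o(n)$.

We conclude that $E\|AZ_T\|^2=o(n/T)$. Since $\|\psi(\theta)\|^2/T^2=O_P(n/T^2)$, it follows that

$$\|\hat H^+Z_T-4\xi_T/T\|^2=o_P(n/T).\tag{20}$$

Finally, $E\|\xi_T\|^2\le nT/4$ and $\delta\to0$. Combining (15), (17) and (20) first gives $\|e\|^2=O_P(n/m^2+n/T)$. Substituting this bound into (15) gives the stated remainder. ∎

### E. Proof of Corollary 2

By (14),

$$\sum_k\{\tfrac14-p_k(1-p_k)\}\le nm/8+\theta^\top L'\theta/16=o_P(nT).\tag{21}$$

For any vector $a$ determined by $\theta$, the variable $a^\top\xi_T$ has conditional mean zero and conditional variance at most $T\|a\|^2/2$, given $\theta$.

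*(a)* We have

$$\|\xi_T\|^2=2\sum_k(y_k-p_k)^2+2\sum_t\xi_{t-1}^\top\eta_t .$$

The second sum is a martingale with variance $O(nT^2)$. The first differs from $\sum_kp_k(1-p_k)$ by a martingale with variance $O(nT)$. Thus (21) gives $\|\xi_T\|^2=\{1+o_P(1)\}nT/4$. Also, $\gamma(\theta)^\top\xi_T=O_P(\sqrt{nT})$. The result follows from Theorem 2 and the law of large numbers.

*(b)* Given $\theta$ and $J$, the variable $2\xi_{T,J}/\sqrt T$ is a sum of martingale differences bounded by $2/\sqrt T$. By (21), the sum of their conditional variances tends to one in probability. The martingale central limit theorem [25], applied conditionally, shows that this variable converges jointly with $\theta_J$ to an independent standard normal variable.

By (19), $4\hat d_J/T\to1$ in probability. Theorem 2 gives $r_J=o_P(1/m+1/\sqrt T)$, which proves the limit for $\rho<\infty$. If $\rho=\infty$, then $m(\hat\theta_J-\theta_J^\circ)\Rightarrow\gamma(\theta_1)$. Since $\gamma\neq0$, the standardized error is not tight. The final equivalence follows by passing to subsequences, because the limit has variance greater than one when $0<\rho<\infty$.

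*(c)* We have $\|\hat\theta\|^2-\|\theta^\circ\|^2=2e^\top\theta^\circ+\|e\|^2$. Theorem 2 and $\theta^\top\xi_T=O_P(\sqrt{nT})$ give the stated expansion.

For the inequality, put $\varphi_0(x)=x$ and $\varphi_{j+1}=(I-K)\varphi_j$. The series $\gamma=\sum_{j\ge0}(I-K)^j\psi$ converges in $L^2(\pi)$. Self-adjointness and integration by parts give

$$E\{\theta_1\gamma(\theta_1)\}=\sum_{j\ge0}\langle\varphi_j,\psi\rangle=\sum_{j\ge0}E\varphi_j'(\theta_1).$$

Differentiating the recursion, we find

$$\varphi_{j+1}'(x)=\left\{1-\int\sigma'(x-z)\pi(z)\,dz\right\}\varphi_j'(x)+\int\sigma''(x-z)\{\varphi_j(z)-\varphi_j(x)\}\pi(z)\,dz .$$

The factor $\sigma''(x-z)$ has the sign of $z-x$, so the last integral is nonnegative whenever $\varphi_j$ is increasing. By induction, $\varphi_j'\ge(3/4)^j$. Summing over $j$ gives $E\{\theta_1\gamma(\theta_1)\}\ge4$. ∎
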